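# Fate of one-dimensional average symmetry-protected topological states under all invertible symmetry-preserving local operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno and Orito found numerically that the cluster-state average symmetry-protected topological (ASPT) state survives two particular symmetric operations up to their projective limits. We prove this robustness for every finite symmetry group and every local symmetric operation composed of finitely many layers of invertible gates and finite-time Lindblad evolutions, with or without postselection. Neither weak noise nor translation invariance is assumed. The string order can be restored to unity with exponentially small error, and the order parameters of strong-to-weak and weak symmetry breaking decay exponentially. A symmetric circuit with gates of range $O(\log N)$ recovers the input on a ring of $N$ cells, even when the Markov length is infinite, and this range is optimal. After $D$ layers the fidelity correlation length is at most $e^{O(D^2)}$, and an explicit circuit attains this growth. The fastest possible onset of strong-to-weak symmetry breaking in this class therefore occurs at depth $\Theta(\sqrt{\log N})$.

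## I. Introduction

Decoherence can reduce part of the symmetry of a symmetry-protected topological (SPT) state from strong to weak, leaving an average SPT (ASPT) state [2–4]. Further symmetric noise may destroy this order through strong-to-weak spontaneous symmetry breaking (SWSSB) [5]. Postselection may instead favor weak-symmetry breaking (WSSB). In two dimensions, SWSSB does occur at a finite noise strength [5].

Kuno and Orito [1] examined this competition for the one-dimensional cluster ASPT under even-site $X$ decoherence and under no-click postselection. Their effective Hamiltonians suggest Ising transitions, whereas their numerical data indicate crossovers, with exact symmetry breaking at the projective endpoints. They note that the accessible sizes do not settle the asymptotic behavior.

Several related results are known.

- Strongly symmetric channels map string operators to string operators of the same type, so that string order generically survives [6].
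- For nondegenerate channels, Rényi-2 quantities can be controlled through the matrix-product form of the Choi state [4].
- Majority-vote decoders recognize perturbed or noisy cluster states [7–9], and Ref. [7] reverses a symmetric dephasing channel in this way.
- Exponential decay of SWSSB correlators has been computed for particular one-dimensional models [10,11].
- Ma, Sarma and Xu [12] proved it for general local noise with a connected continuous symmetry. Their slowly varying rotation has no counterpart for a finite group.
- A finite Markov length along the evolution guarantees reversibility [13]. However, arbitrarily weak one-dimensional noise can make that length infinite [14,15].

In this work we give a general proof for finite groups, including non-Abelian ones. We invert the operation near a cut, which gives a nearly unbiased estimator of the symmetry charge on one side. Estimators at successive cuts commute and behave as an approximate martingale, even with postselection and without a strict light cone. Averaging them gives an almost exact string operator, from which the other statements follow. The use of inverse noise maps is familiar from error cancellation [16], and voting over many cuts appears in Refs. [7,8,12].

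Section II defines the setting and states the theorem. Section III constructs the string operators. Section IV excludes SWSSB and WSSB, and Sec. V constructs the recovery circuit. Section VI treats the two operations of Ref. [1] exactly and shows in which respects the theorem is sharp. Section VII concludes.

## II. ASPT states and symmetry-preserving operations

### A. Input states

Consider a ring of $N$ cells, each of dimension at most $d$. A finite group $\Gamma$ acts unitarily on each cell. We write $U_\gamma^I$ for its action on a set $I$ of cells and omit $I$ when the support is clear. The group $\Gamma$ is the weak symmetry, and a normal subgroup $G$ of order $m$ is the strong symmetry. The input is

$$
\rho_0=\mathcal C\Big(\bigotimes_j\sigma_j\Big)\mathcal C^\dagger,\qquad U_g\sigma_j=\sigma_j,\qquad U_\gamma\sigma_jU_\gamma^\dagger=\sigma_j \tag{1}
$$

for all $g\in G$ and $\gamma\in\Gamma$. Here $\mathcal C$ is a finite-depth unitary circuit that commutes with the global symmetry, although its individual gates need not. This form includes the group-cohomology SPT fixed points [17] and the trivial phase.

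For the ASPT of Ref. [1], a cell consists of an even and an odd spin. The group $\Gamma$ is generated by $W=\prod_{\rm even}X$ and $S=\prod_{\rm odd}X$, and $G$ is generated by $S$. The circuit $\mathcal C$ is the product of controlled-$Z$ gates, and

$$
\sigma_j=\tfrac12\big[1+(1-2p_z)X\big]\otimes|+\rangle\langle+|,\qquad 0\le p_z\le \tfrac12 .
$$

### B. Operations

A linear map $\Phi$ on operators is *symmetric* if

$$
\Phi(U_gY)=U_g\Phi(Y),\quad \Phi(YU_g)=\Phi(Y)U_g,\quad \Phi(U_\gamma YU_\gamma^\dagger)=U_\gamma\Phi(Y)U_\gamma^\dagger \tag{2}
$$

for all $g\in G$ and $\gamma\in\Gamma$. An *operation* $\mathcal E$ is a finite sequence of stages of two kinds.

1. A layer of disjoint nearest-neighbor gates $\Phi$. Each gate is symmetric, completely positive and invertible as a linear map, with $\|\Phi\|_\diamond\le1$ and $\|\Phi^{-1}\|_\diamond\le\kappa$.
2. Evolution for a finite time under $\sum_x\mathcal L_x(t)$. Each term is symmetric, acts on the bond $(x,x+1)$, obeys $\|\mathcal L_x(t)\|_\diamond\le J$, and has the form $Y\mapsto-QY-YQ^\dagger+\sum_aL_aYL_a^\dagger$.

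Trace preservation is not required, so postselection is included. The inverse of a gate need not be positive. The output is

$$
\rho=\mathcal E(\rho_0)/{\rm Tr}\,\mathcal E(\rho_0).
$$

The denominator is positive because $\mathcal E$ is completely positive and invertible. The single-site maps of Ref. [1] have $\kappa=(1-2p_x)^{-1}$ for decoherence and $\kappa=(1+q_x)/(1-q_x)$ for postselection.

Conjugation by $\mathcal C$ preserves charges and Eq. (2), and enlarges supports by a bounded amount. After regrouping cells and splitting each layer into at most three, the conjugated operation again has the form above. The same regrouping covers any finite range. We therefore set $\mathcal C=1$ from now on.

### C. Main result

Call $O$ *$G$-charged* if $\sum_{g\in G}U_gOU_g^\dagger=0$, and define *$\Gamma$-charged* likewise. The fidelity correlator of an operator $A$ is [5]

$$
F(A)=F(\rho,A\rho A^\dagger)=\|\sqrt\rho\,A\sqrt\rho\|_1 .
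$$

**Theorem.** *There are constants $C$ and $\xi$, depending only on $d$, $|\Gamma|$, $\kappa$, $J$ and the number and durations of the stages, for which the following hold.*

**(i) String order.** *For each $g\in G$ and each block $B$ of $\ell$ consecutive cells there is a unitary $w_B(g)$ on $B$ with*

$$
U_\gamma w_B(g)U_\gamma^\dagger=w_B(\gamma g\gamma^{-1}). \tag{3}
$$

*Let $B,B'$ be disjoint such blocks, and let $I$ run from the first cell of $B$ to the cell preceding $B'$. If at least $2\ell$ cells lie outside $I\cup B'$, then the unitary*

$$
\Sigma_g=w_B(g)^\dagger\,U_g^I\,w_{B'}(g) \tag{4}
$$

*takes the value $1$ in $\rho$ with probability at least $1-Ce^{-\ell/\xi}$.*

*In the next two parts, $A=OO'$ with $\|O\|,\|O'\|\le1$. The operator $O$ is supported on an interval, and $O'$ is supported at distance at least $r$ from that interval.*

**(ii) No SWSSB.** *If $O$ is $G$-charged, then $F(A)$ and ${\rm Tr}(A\rho A^\dagger\rho)/{\rm Tr}\rho^2$ are at most $Ce^{-r/\xi}$.*

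**(iii) No WSSB.** *If $O$ is $\Gamma$-charged, then $|{\rm Tr}(A\rho)|$ and $|{\rm Tr}(A\rho^2)|/{\rm Tr}\rho^2$ are at most $Ce^{-r/\xi}$.*

**(iv) Recovery.** *For every $\ell$ there are a product $\omega$ of $\Gamma$-invariant pure ancilla states and a two-layer circuit $\mathcal R$ of symmetric channels, each of range at most $6\ell$, such that*

$$
\tfrac12\big\|\mathcal R(\rho\otimes\omega)-\rho_0\otimes\omega\big\|_1\le CNe^{-\ell/\xi}. \tag{5}
$$

*For $D$ gate layers, $C$ and $\xi$ are at most $e^{O(D^2)}$. For evolution over a time $T$, they are at most $\exp(e^{O(T)})$.*

By Eq. (3), the dressing $w_B(g)$ is neutral under every $\gamma$ that commutes with $g$. Restoring $\mathcal C$ therefore gives a string with the same endpoint charges as in the input, so the ASPT string invariant is unchanged. For the cluster ASPT it is the string $ZX\cdots XZ$ with neutral endpoint dressings.

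In Eq. (5) the ancillas return to their initial state, so they do not carry charge away. For trace-preserving $\mathcal E$, part (iv) shows that $\rho$ and $\rho_0$ are two-way connected by symmetric quasi-local channels. They are thus in the same phase in the sense of Refs. [7,18].

No assumption on the Markov length is made. For example, the qubit circuit of Ref. [14], applied to additional neutral qubits, is an allowed operation whose output has infinite Markov length.

## III. Dressed string operators for the ASPT

### A. Changing the operation on one bond

Bond $x$ joins cells $x$ and $x+1$. Put $I_n(x)=\{x-n+1,\dots,x+n\}$. Let $\mathcal E$ and $\mathcal E'$ be two sequences of stages that obey the norm bounds of Sec. II B and differ only on bond $x$. Positivity is not needed here.

Let $\mathcal E_n$ retain only the terms on bonds at distance less than $n$ from $x$. Define

$$
\mathcal V_n=\mathcal E_n(\mathcal E'_n)^{-1},\qquad \Delta_0=\mathcal V_0={\rm id},\qquad\Delta_n=\mathcal V_n-\mathcal V_{n-1}.
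$$

Then $\Delta_n$ is supported on $I_n(x)$, and $\mathcal E\mathcal E'^{-1}=\sum_n\Delta_n$.

**Lemma 1.** *There is a constant $K\ge1$, independent of $N$, such that $\sum_n2^n\|\Delta_n\|_\diamond\le K$. One may take $K=5^D\kappa^{D(D+1)/2}$ for $D$ gate layers, and $K=\exp[2(e^{4JT}-1)]$ for evolution over a time $T$.*

This is a version of Araki's one-dimensional locality estimate [19], and it is proved in Appendix A. Below, $\Phi^*$ is defined by ${\rm Tr}[\Phi^*(A)Y]={\rm Tr}[A\Phi(Y)]$, so that $\|\Phi^*(A)\|\le\|\Phi\|_\diamond\|A\|$.

### B. Open chain

Remove all terms on one bond of the ring, and call the resulting open-chain output $\rho^\circ$. In this subsection $\mathcal E$ denotes the open-chain operation. Set

$$
a=\lceil\log_2(2mK)\rceil,\qquad \xi_0=256\,m^2K^2a,\qquad \varepsilon=5e^{-\ell/\xi_0}. \tag{6}
$$

**Lemma 2.** *Let $B=\{y+1,\dots,y+\ell\}$ and $g\in G$. There is a unitary $w_B(g)$ on $B$, determined by the terms of $\mathcal E$ inside $B$, that commutes with $U_g^B$ and obeys Eq. (3). In $\rho^\circ$, the unitary $U_g^{\le y}w_B(g)$ takes the value $1$ with probability at least $1-\varepsilon$.*

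*Proof.* If $m=1$ or $\ell<4a$, take $w_B=1$, since the claim is then trivial. Otherwise proceed in four steps, writing $U$ for $U_g$.

*Step 1: an exact identity.* Let $\mathsf U_x(Y)=U^{\le x}Y$ and $\mathcal E'=\mathsf U_x\mathcal E\,\mathsf U_x^{-1}$. By Eq. (2), $\mathcal E'$ differs from $\mathcal E$ only on bond $x$, and it obeys the same norm bounds. Since $\mathsf U_x\rho_0=\rho_0$,

$$
\mathcal E\mathcal E'^{-1}\mathsf U_x\mathcal E(\rho_0)=\mathcal E\,\mathsf U_x(\rho_0)=\mathcal E(\rho_0).
$$

Hence every operator $A$ satisfies

$$
{\rm Tr}(A\rho^\circ)=\sum_n{\rm Tr}\big[\Delta_n^*(A)\,U^{\le x}\rho^\circ\big]. \tag{7}
$$

Define $O_x=\mathcal V_a^*(1)$. It is supported on $I_a(x)$ and has norm at most $K$. It commutes with $U$, because $\mathcal V_a$ commutes with conjugation by $U$. If $A$ is supported outside $I_a(x)$, then $\mathcal V_a^*(A)=AO_x$.

*Step 2: commuting estimators.* Let $\nu=\lfloor\ell/4a\rfloor$. For $k=1,\dots,2\nu$, put $x_k=y+(2k-1)a$. The windows $B_k=I_a(x_k)$ are consecutive and lie in $B$. Define

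$$
z=U^{\le y},\qquad s_k=O_{x_k}U^{(y,x_k]}.
$$

For $j<k$, the operator $s_j$ is supported on $B_1\cup\dots\cup B_j$ and commutes with $U$ there. On that set $s_k$ acts as $U$. Thus $s_j$ commutes with $s_k$ and $s_k^\dagger$, and all of these commute with $z$.

Let $d_k$ be the Hermitian real part of $s_k-z^\dagger$ for odd $k$, and its Hermitian imaginary part for even $k$. The $d_k$ commute with one another, and $\|d_k\|\le2K$.

*Step 3: the bias is small under exponential tilting.* Let $|\lambda|\le1/(8K)$, and let $P$ be the product of $e^{\lambda d_j}$ over any set of indices $j<k$. We claim that

$$
|{\rm Tr}(Pd_k\rho^\circ)|\le\frac1{2m}{\rm Tr}(P\rho^\circ). \tag{8}
$$

Use Eq. (7) with $x=x_k$ and $A=z^\dagger P$, which is supported to the left of $B_k$. The terms with $n\le a$ sum to ${\rm Tr}(Ps_k\rho^\circ)$. Therefore

$$
{\rm Tr}[P(z^\dagger-s_k)\rho^\circ]=\sum_{n>a}{\rm Tr}\big[\Delta_n^*(z^\dagger P)\,U^{\le x_k}\rho^\circ\big]. \tag{9}
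$$

For a given $n>a$, write $P=P_1P_2$, where $P_2$ contains the factors whose windows meet $I_n(x_k)$. There are at most $n-a$ such factors, so

$$
\|P_2\|\,\|P_2^{-1}\|\le e^{(n-a)/2}\le2^{n-a}.
$$

The remaining factor $P_1$ is supported to the left of $I_n(x_k)$, and it commutes with $z$, $P_2$ and $U^{\le x_k}$. The $n$th term of Eq. (9) thus equals

$$
{\rm Tr}\big[\Delta_n^*(z^\dagger P_2)\,U^{\le x_k}P_1^{1/2}\rho^\circ P_1^{1/2}\big].
$$

Its modulus is at most

$$
\|\Delta_n\|_\diamond\|P_2\|\,{\rm Tr}(P_1\rho^\circ)\le2^{n-a}\|\Delta_n\|_\diamond{\rm Tr}(P\rho^\circ).
$$

By Lemma 1, the sum is at most $2^{-a}K\,{\rm Tr}(P\rho^\circ)\le{\rm Tr}(P\rho^\circ)/2m$. Since $P$ commutes with $s_k$ and $z$, taking real or imaginary parts proves Eq. (8).

*Step 4: concentration and rounding.* We follow the usual Azuma–Hoeffding argument. Take $\lambda=\pm1/(16mK^2)$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$, together with Eq. (8), gives

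$$
{\rm Tr}(Pe^{\lambda d_k}\rho^\circ)\le\Big(1+\frac3{64m^2K^2}\Big){\rm Tr}(P\rho^\circ).
$$

Iterate this over the odd indices, and separately over the even indices, and apply Markov's inequality. Both averages of the $d_k$ then have modulus below $1/m$, except with probability at most

$$
4\exp\Big[-\frac{\nu}{16m^2K^2}+\frac{3\nu}{64m^2K^2}\Big]=4e^{-\nu/(64m^2K^2)}\le\varepsilon .
$$

Now consider the normal operator

$$
H=\frac1\nu\sum_{k\ \rm odd}{\rm Re}\,s_k+\frac i\nu\sum_{k\ \rm even}{\rm Im}\,s_k ,
$$

which is supported on $B$. Outside the exceptional event, $|H-z^\dagger|<\sqrt2/m$. The eigenvalues of $z^\dagger$ are $m$th roots of unity, and distinct roots are at least $4/m$ apart.

Define $w_B(g)$ by rounding each eigenvalue of $H$ to the nearest $m$th root of unity, with a fixed rule for ties. Then $zw_B(g)=1$ outside the exceptional event. The operator $w_B(g)$ commutes with $U^B$ because every $s_k$ does. Conjugation by $U_\gamma$ leaves the terms of $\mathcal E$ unchanged and replaces $g$ by $\gamma g\gamma^{-1}$ throughout the construction, which gives Eq. (3). ∎

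### C. Closing the ring

Let $\mathcal E$ again denote the ring operation, and let $\mathcal E^\circ$ be obtained by removing bond $x$. Write $Z$ and $Z^\circ$ for the traces of their unnormalized outputs. Lemma 1, applied to $\mathcal E^\circ\mathcal E^{-1}$, gives $Z^\circ\le KZ$.

Suppose that $0\le P\le1$ is supported outside $I_\ell(x)$, and expand $\mathcal E(\mathcal E^\circ)^{-1}$ as in Lemma 1. The terms with $n\le\ell$ map $P$ to $P^{1/2}\mathcal V_\ell^*(1)P^{1/2}$. The other terms have total norm at most $2^{-\ell}K$. Hence

$$
{\rm Tr}(P\rho)\le K^2\big[{\rm Tr}(P\rho^\circ)+2^{-\ell}\big]. \tag{10}
$$

To prove (i), cut the ring in the middle of the uncovered cells. On the open chain, $\Sigma_g$ is the ratio of the two commuting unitaries that Lemma 2 associates with $B'$ and $B$. It therefore differs from $1$ with probability at most $2\varepsilon$. By Eq. (10), this probability on the ring is at most

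$$
\eta=11K^2e^{-\ell/\xi_0}. \tag{11}
$$

## IV. Fate of the strong and weak symmetries

### A. Fidelity correlator

First suppose that $U_gOU_g^\dagger=\mu O$ for some $g\in G$ and some $\mu\ne1$. Place blocks of length $\ell=\lfloor r/3\rfloor$ immediately to the left and right of the interval supporting $O$. The string then obeys $\Sigma_gA=\mu A\Sigma_g$.

Let $\Pi$ project onto $\Sigma_g=1$. Then $\Pi A\Pi=\mu\,\Pi A\Pi$, so $\Pi A\Pi=0$ and

$$
\sqrt\rho A\sqrt\rho=\sqrt\rho(1-\Pi)A\sqrt\rho+\sqrt\rho\,\Pi A(1-\Pi)\sqrt\rho .
$$

The Cauchy–Schwarz inequality gives $F(A)\le2\sqrt\eta$.

A general $G$-charged operator can be written as

$$
O=\frac1m\sum_{g}\big(O-U_gOU_g^\dagger\big)=\frac1m\sum_g\sum_{\mu\ne1}(1-\mu)\,O_{g,\mu}. \tag{12}
$$

Here $O_{g,\mu}$ is the component of $O$ with eigenvalue $\mu$ under conjugation by $U_g$, and $\|O_{g,\mu}\|\le1$. The triangle inequality yields

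$$
F(A)\le4m\sqrt\eta , \tag{13}
$$

which is the first bound in (ii).

### B. Weak-symmetry order parameter

We reduce WSSB to the previous case by promoting a weak symmetry to a strong one. By Eq. (12) for $\Gamma$, it suffices to take $U_\gamma OU_\gamma^\dagger=\mu O$ with $\mu\neq1$.

Attach to each cell an $M$-state clock, where $M=|\Gamma|$, with clock and shift operators $\mathsf Z$ and $\mathsf X$. For a bond, let $\Pi_q$ project onto the eigenvalue $e^{2\pi iq/M}$ of $U_\gamma$ on its two cells. Put

$$
E=\sum_q\Pi_q\otimes\mathsf X^q,
$$

where $\mathsf X$ acts on the left clock of the bond. Replace every gate or generator term $\Phi$ on that bond by

$$
\tilde\Phi(Y)=E^\dagger\,(\Phi\otimes{\rm id})(EYE^\dagger)\,E .
$$

This preserves complete positivity, the generator form and all norm bounds. Since $E^\dagger(1\otimes\mathsf Z)E=U_\gamma\otimes\mathsf Z$, the map $\tilde\Phi$ is strongly symmetric under $U_\gamma\otimes\mathsf Z$.

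Tracing out the clock recovers $\Phi$. To see this, take basis states $e,f$ of charges $q_e,q_f$. By covariance, $\Phi(|e\rangle\langle f|)$ contains only terms $|e'\rangle\langle f'|$ with $q_{e'}-q_{f'}=q_e-q_f$. In each such term the clock operator is conjugated by $\mathsf X^{q_e-q_{e'}}$, which preserves its trace.

Similarly, replace $\sigma_j$ by $E^\dagger(\sigma_j\otimes|0\rangle\langle0|)E$, using the one-cell version of $E$. This state is strongly invariant and has marginal $\sigma_j$.

The extended output $\tilde\rho$ thus belongs to the setting of Sec. II with strong group $\mathbb Z_M$, and its marginal is $\rho$. Equation (13) now bounds

$$
|{\rm Tr}(A\rho)|=|{\rm Tr}(A\tilde\rho)|\le\|\sqrt{\tilde\rho}\,A\sqrt{\tilde\rho}\|_1 ,
$$

which proves the first bound in (iii).

### C. Doubled Hilbert space

Under the Choi mapping, $\rho$ becomes a vector $|\rho\rangle\rangle$, and each local term $\Phi$ becomes a matrix $\hat\Phi$ with $\|\hat\Phi\|\le d\|\Phi\|_\diamond$.

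The pure state $|\rho\rangle\rangle\langle\langle\rho|/{\rm Tr}\rho^2$ is itself an output of the kind defined in Sec. II. Its input is the normalized product of the vectors $|\sigma_j\rangle\rangle$. Its gates are proportional to $Y\mapsto\hat\Phi Y\hat\Phi^\dagger$, and its generators are $Y\mapsto\hat{\mathcal L}Y+Y\hat{\mathcal L}^\dagger$. The constants become $d^4\kappa^2$ and $2dJ$. Its strong group is

$$
\{(\gamma,\gamma')\in\Gamma\times\Gamma:\gamma\gamma'^{-1}\in G\},
$$

which acts on the original operators by $Y\mapsto U_\gamma YU_{\gamma'}^\dagger$.

If $O$ is $G$-charged, the doubled operator $Y\mapsto OYO^\dagger$ averages to zero over the subgroup $\{(g,1)\}$. If $O$ is $\Gamma$-charged, the doubled operator $Y\mapsto OY$ averages to zero over $\{(\gamma,\gamma)\}$. In either case the operator is charged under the full strong group.

For a pure state, the fidelity correlator is the modulus of an expectation value. Equation (13) therefore gives the remaining bounds in (ii) and (iii). Part (i), applied to the doubled chain, also restores the Rényi-2 string orders.

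## V. Symmetric recovery of the ASPT

Call a subsystem *neutral* when it lies in its $G$-invariant subspace. If $N<6\ell$, a single gate that resets the neutral sector of the ring to $\rho_0$ proves (iv). Otherwise, divide the ring into blocks of lengths between $\ell$ and $2\ell$.

Attach registers $\alpha_B$ and $\beta_B$ to the left and right ends of each block $B$. Each register carries the left regular representation $\Lambda$ of $\Gamma$ and starts in the uniform superposition $|+\rangle$. These registers serve as reference frames, as in Ref. [20].

### A. Moving the charge into the registers

Define

$$
V=\frac1m\sum_{h,k\in G}|h\rangle_\alpha|k\rangle_\beta\otimes w_B(k^{-1}h)^\dagger\,(U_k^B)^\dagger . \tag{14}
$$

This is an isometry. Relabeling $h$ and $k$ shows that

$$
VU_g^B=(\Lambda_g\otimes\Lambda_g\otimes1)V\qquad(g\in G).
$$

The channel $Y\mapsto{\rm Tr}_B(VYV^\dagger)$, from $B$ to the two registers, thus has Kraus operators that intertwine the actions of $G$. Average this channel over conjugation by $\Gamma$, and call the result $\mathcal N$. It is $\Gamma$-covariant, and its Kraus operators still intertwine $G$ because $G$ is normal.

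With $\sigma_B=\bigotimes_{j\in B}\sigma_j$ and $\pi=|{++}\rangle\langle{++}|$, the first-layer gate is

$$
Y\mapsto\sigma_B\otimes\mathcal N\big(\langle{++}|Y|{++}\rangle\big)+(1-\pi)Y(1-\pi). \tag{15}
$$

It is a symmetric channel. After this layer the cells are exactly in $\rho_0$, and it remains to reset the registers.

We first work on an open chain. Let $\Psi=\sqrt{\rho^\circ}$, and use the superscripts $<$ and $>$ for the cells to the left and right of $B$. Strong symmetry and Lemma 2 give

$$
(U_k^B)^\dagger\Psi=U_k^<U_k^>\Psi,\qquad\big\|\big(w_B(f)^\dagger-U_f^<\big)\Psi\big\|_2\le2\sqrt\varepsilon .
$$

Substituting $f=k^{-1}h$ into Eq. (14), we obtain

$$
\Big\|V\Psi-\frac1m\sum_{h,k}|h\rangle_\alpha|k\rangle_\beta\otimes U_h^<U_k^>\Psi\Big\|_2\le2\sqrt\varepsilon . \tag{16}
$$

The second vector is invariant under $U_g^<\otimes\Lambda_g^\alpha$. So $\alpha_B$ and the cells to the left of $B$ are jointly neutral, except with probability at most $4\varepsilon$. Averaging over $\Gamma$ does not change this bound, because both $\rho^\circ$ and the neutral projector are $\Gamma$-invariant.

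### B. Resetting the registers

Apply the gates (15) to two adjacent blocks $B$ and $B'$, and consider two subsystems:

- $\alpha_B$ together with all cells to the left of $B$;
- the first subsystem together with $B$, $\beta_B$ and $\alpha_{B'}$.

The first is neutral except with probability $4\varepsilon$. So is the second, by Eq. (16) for $B'$, since the gate on $B$ lies inside it and conserves its charge. The two neutral projectors commute, and the cells of $B$ are exactly neutral. Hence the pair $\beta_B\alpha_{B'}$ is neutral except with probability $8\varepsilon$.

This failure probability is the expectation of an operator $0\le P\le1$ supported on $B\cup B'$. By Eq. (10), on the ring it is at most $41K^2e^{-\ell/\xi_0}$.

Let $\Pi$ be the neutral projector of the pair. The second-layer gate is the symmetric channel

$$
Y\mapsto{\rm Tr}(\Pi Y)\,|{++}\rangle\langle{++}|+(1-\Pi)Y(1-\Pi).
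$$

If every pair is found neutral, the output is exactly $\rho_0\otimes\omega$. A union bound over the pairs proves Eq. (5).

All constants obtained above are polynomial in $|\Gamma|$ and in the values of $K$ for the original, clock-extended and doubled chains. Lemma 1 then gives the stated dependence on $D$ and $T$, which completes the proof of the theorem. ∎

## VI. Limits of the robustness

### A. Cluster ASPT and the limits $p_x\to1/2$, $q_x\to1$

The two operations of Ref. [1] can be solved directly. We work in the frame $\mathcal C=1$, take $N\to\infty$, and measure the separation $r$ in cells.

An even-site $X$ error becomes $ZXZ$, and its central factor commutes with $\sigma_j$. The odd spins therefore form the familiar $ZZ$-dephased paramagnet [5,10], with independent bond errors of probability $p_x$. Inserting $A=Z_iZ_{i+r}$ flips $r$ error variables, so

$$
F(A)=\Big[2\sqrt{p_x(1-p_x)}\Big]^r,\qquad
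\frac{{\rm Tr}(A\rho A\rho)}{{\rm Tr}\rho^2}=\Big[\frac{2p_x(1-p_x)}{1-2p_x(1-p_x)}\Big]^r. \tag{17}
$$

The no-click filter becomes $\exp(\frac12\,{\rm artanh}\,q_x\sum ZZ)$ on the even spins. The diagonal of $\rho$ is then an Ising chain with $\langle Z_iZ_{i+r}\rangle=q_x^r$.

The weights $|\rho_{zz'}|^2$ form an Ising ladder. With $q=q_x$ and $s=1-2p_z$, its transfer matrix has the even and odd blocks

$$
\begin{pmatrix}1+q^2&1-q^2\\1-q^2&1+q^2\end{pmatrix}\begin{pmatrix}1&0\\0&s^2\end{pmatrix},\qquad 2q\begin{pmatrix}1&0\\0&s^2\end{pmatrix}.
$$

The purity-weighted $ZZ$ correlator thus decays as $(2q/\zeta)^r$, where

$$
\zeta=\tfrac12\Big[(1+q^2)(1+s^2)+\sqrt{(1+q^2)^2(1+s^2)^2-16q^2s^2}\Big]\ge1+q^2. \tag{18}
$$

These correlation lengths diverge only at $p_x=1/2$ and $q_x=1$, precisely where the gates cease to be invertible. The invertibility hypothesis therefore cannot be dropped.

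### B. Range of the recovery circuit

**Proposition 1.** *For even-site $X$ decoherence with $0<p_x<1/2$, let $\mathcal R$ be a symmetric circuit with light-cone radius $R$. If the left side of Eq. (5) is at most $1/2$, then $R=\Omega(\log N)$.*

*Proof.* Let $I$ consist of the cells within distance $R$ of cell $i$, together with their ancillas. Put $\Theta=\mathcal R^*(S^I)$, which is supported within distance $2R$ of $i$.

By strong symmetry, $\Theta=S\,\mathcal R^*(S^{I^c})$, and the second factor does not act on cell $i$. Thus $\Theta$ anticommutes with the odd-spin operator $A=Z_iZ_{i+2R+1}$.

Suppose that the test $S^I=1$ fails with probability $u$ after recovery. The same test then succeeds with probability $u$ for the input $A\rho A$. Monotonicity of the fidelity gives $F(A)\le2\sqrt u$.

Monotonicity, applied to the distribution of bond errors, also gives $F(A)\ge f^{2R+1}$ on any ring, where $f=2\sqrt{p_x(1-p_x)}$. Hence $u\ge f^{4R+2}/4$.

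Tests centered $4R+3$ cells apart depend on disjoint sets of errors and are independent. The target state passes all of them, so

$$
\big(1-f^{4R+2}/4\big)^{\lfloor N/(4R+3)\rfloor}\ge\tfrac12 .
$$

This forces $R=\Omega(\log N)$. ∎

### C. Fastest onset of SWSSB

Take a ring of qubits in $|+\rangle^{\otimes N}$ with strong symmetry $\prod X$. Apply a brickwork circuit of depth $D$. Each gate applies $ZZ$ with a fixed probability $0<p<1/2$ and then swaps its two qubits. This is an allowed operation with $\kappa=(1-2p)^{-1}$.

**Proposition 2.** *Let $h=\lfloor D/3\rfloor\ge1$ and $k\ge2$. On a ring with $N\ge2(k+3)h$, any two right-moving qubits $u,v$ at separation $2kh$ satisfy*

$$
F(Z_uZ_v)\ge1-2e^{-ph/4}-2k\,4^h(1-2p)^{p^2h^2}. \tag{19}
$$

The proof is in Appendix B. For large $D$, the correlator stays above $1/2$ out to distances $e^{cD^2}$, with $c=c(p)>0$. The theorem shows that no allowed circuit sustains it beyond $e^{O(D^2)}$.

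The least depth at which the fidelity correlator reaches $1/2$ across a fixed fraction of the ring is therefore $\Theta(\sqrt{\log N})$. This is faster than the $\log N$ onset found for the Rényi-2 correlator in the $\mathbb Z_2$ models of Ref. [10]. Applying the circuit to the odd spins and conjugating by $\mathcal C$ gives the same behavior for the cluster ASPT.

## VII. Conclusion

The robustness observed in Ref. [1] holds for every input of the form (1) and every invertible symmetric local operation of bounded depth or duration. The string order persists, and neither SWSSB nor WSSB develops. The input can be recovered by symmetric gates of logarithmic range. Invertibility, the logarithmic range and the $e^{\Theta(D^2)}$ growth are each sharp.

Some questions remain open. In continuous time, implementing each layer of Proposition 2 in unit time gives growth $e^{\Omega(T^2)}$, whereas our upper bound is doubly exponential. We have bounded the range of the recovery gates but not their complexity. For postselected operations the recovery is deterministic, but we have not constructed a deterministic channel in the forward direction.

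## Appendix A: Proof of Lemma 1

Put $\delta_n=\|\Delta_n\|_\diamond$ and $f(b)=\sum_nb^n\delta_n$. Before the first stage, $f=1$. We bound the effect of each stage on $f$.

*Gate layer.* Let $\mathcal G_n$ and $\mathcal G_n'$ be the truncated layers. Each contains at most $n$ gates. The layer replaces $\mathcal V_n$ by $\mathcal G_n\mathcal V_n\mathcal G_n'^{-1}$.

For $n\ge2$, the gates added in passing from $n-1$ to $n$ are the same in both layers and are disjoint from the support of $\mathcal V_{n-2}$. The contribution of $\mathcal V_{n-2}$ therefore cancels in the difference. For every $n\ge1$,

$$
\Delta_n^{\rm new}=\mathcal G_n(\Delta_n+\Delta_{n-1})\mathcal G_n'^{-1}-\mathcal G_{n-1}\Delta_{n-1}\mathcal G_{n-1}'^{-1}.
$$

Hence $\delta_n^{\rm new}\le\kappa^n(\delta_n+2\delta_{n-1})$, and

$$
f^{\rm new}(b)\le(1+2\kappa b)f(\kappa b). \tag{A1}
$$

*Continuous evolution.* Let $\mathcal L_{(n)}$ be the truncated generator and put $\mathcal B_n=\mathcal L_{(n)}-\mathcal L_{(n-1)}$, with primed analogues. For $n\ge2$, we have $\mathcal B_n=\mathcal B_n'$, and this map commutes with $\mathcal V_{n-2}$. Thus, for every $n\ge1$,

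$$
\dot\Delta_n=\mathcal L_{(n)}\Delta_n-\Delta_n\mathcal L'_{(n)}+\mathcal B_n\Delta_{n-1}-\Delta_{n-1}\mathcal B_n' .
$$

Since $\|\mathcal L_{(n)}\|_\diamond\le2nJ$ and $\|\mathcal B_n\|_\diamond\le2J$, the norms obey

$$
\dot\delta_n\le4J(n\delta_n+\delta_{n-1}).
$$

By Grönwall's inequality and induction on $n$, they are bounded by the solution of the corresponding equalities. The generating function of that solution satisfies $\partial_tf=4Jb(\partial_bf+f)$. Solving it for a stage of duration $T$ gives

$$
f^{\rm new}(b)\le\exp\big[b(e^{4JT}-1)\big]\,f(be^{4JT}). \tag{A2}
$$

Equations (A1) and (A2) keep $f(b)$ finite for every $b$, uniformly in $N$. Take $K$ to be the resulting bound at $b=2$. For $D$ layers it is $\prod_{t=1}^D(1+4\kappa^t)\le5^D\kappa^{D(D+1)/2}$. For one continuous stage it is $\exp[2(e^{4JT}-1)]$. ∎

## Appendix B: Proof of Proposition 2

The swaps move the initially even qubits $a_i$ to the right and the initially odd qubits $b_j$ to the left. The qubits $a_i$ and $b_j$ meet when $0\le j-i<D$. Up to a permutation, the output is $|+\rangle^{\otimes N}$ with independent $ZZ$ errors on these edges.

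Equivalently, each edge is *open* with probability $2p$, and an open edge applies $ZZ$ with probability $1/2$. If an open path joins $u$ and $v$, the state conditioned on the open edges is invariant under conjugation by $Z_uZ_v$. Joint concavity of the fidelity gives

$$
F(Z_uZ_v)\ge\Pr(u\leftrightarrow v).
$$

Take $u=a_0$ and $v=a_{kh}$, and define

$$
\mathsf A_t=\{a_i:th\le i<(t+1)h\},\qquad \mathsf B_t=\{b_j:(t+2)h\le j<(t+3)h\}.
$$

In the sequence $\mathsf A_0,\mathsf B_0,\mathsf A_1,\dots,\mathsf B_{k-1},\mathsf A_k$, consecutive sets are joined by all $h^2$ edges. Consider two bad events.

1. Some two consecutive sets have subsets, each of size at least $ph$, with no open edge between them. A union bound gives probability at most $2k\,4^h(1-2p)^{p^2h^2}$.
2. The qubit $u$ has fewer than $ph$ open edges to $\mathsf B_0$, or $v$ has fewer than $ph$ open edges to $\mathsf B_{k-1}$. The Chernoff bound gives probability at most $2e^{-ph/4}$.

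Suppose that neither event occurs. The open cluster of $u$ contains at least $ph$ vertices of $\mathsf B_0$. Whenever it contains at least $ph$ vertices of one set, it misses fewer than $ph$ vertices of the next. It then contains more than $(1-p)h\ge ph$ vertices of that next set.

By induction, the cluster misses fewer than $ph$ vertices of $\mathsf B_{k-1}$. It therefore contains a vertex joined to $v$ by an open edge, which proves Eq. (19). ∎
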